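\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\pt}{{\rm pt}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
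\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ex}{\exp_\eta}

\begin{document}

\title[Powers of the Hopf element annihilating projective spaces]{On the powers of the stable Hopf element annihilating twisted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~Ananyevskiy computed the twisted cohomology of projective spaces after inverting the stable Hopf element $\eta$. We find the exact power of $\eta$ that this computation requires, for every twist and over every base scheme. In particular, $\eta^s$ annihilates the suspension spectrum of the pointed space $\Proj^{2n}$ if and only if $s\ge\varphi(2n)$, where $\varphi$ is the function from the vector field problem. We also bound the exponent for projective bundles and obtain the optimal bound for the $\eta$-power torsion in twisted stable cohomotopy of smooth varieties.
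\end{abstract}

\maketitle

\section{Introduction}

In an oriented cohomology theory every cell of a projective space contributes a free summand, while for Witt groups almost all the cells cancel. A.~Ananyevskiy \cite{An16} showed that the cancellation is caused by the stable Hopf element $\eta$ alone. For a commutative ring spectrum $A$ and a smooth variety $X$ over a field he proved that
\[
A^{*,*}_\eta(\Proj^{2n}_X)\cong A^{*,*}_\eta(X),\qquad
A^{*,*}_\eta(\Proj^{2n-1}_X)\cong A^{*,*}_\eta(X)\oplus A^{*-4n+1,*-2n}_\eta(X),
\]
where $A^{*,*}_\eta=A^{*,*}[\eta^{-1}]$. He also treated twists by virtual vector bundles and used the answer to construct push-forwards. O.~Haution \cite{Ha22} lifted these computations to the $\eta$-periodic stable homotopy category of a general base scheme and to projective bundles.

In this paper we keep $\eta$ non-invertible and ask which power of it is really needed. The cell filtration shows that $\eta^{2n}$ annihilates the pointed space $\Proj^{2n}$ stably. The true exponent is about half as large. For $m\ge 0$ put
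\[
\varphi(m)=\#\{\,1\le j\le m \mid j\equiv 0,1,2,4 \pmod 8\,\}.
\]

\begin{thmIntr}
Over any non-empty base scheme, $\eta^s$ annihilates $\Sigma^\infty_T(\Proj^{2n},\pt)$ if and only if $s\ge \varphi(2n)$. For every spectrum $A$ and every smooth $X$ the kernels and cokernels of the natural maps
\[
A^{*,*}(X)\to A^{*,*}(\Proj^{2n}_X),\qquad
A^{*,*}(\Proj^{2n-1}_X)\to A^{*,*}(X)\oplus A^{*-4n+1,*-2n}(X)
\]
are annihilated by $\eta^{\varphi(2n)}$. For the first map no smaller power works for all commutative ring spectra.
\end{thmIntr}

With $\eta$ inverted, the answer for a twist $\xi$ depends only on the parity of $\deg\xi$. The exponent also detects the second Chern class, which we regard as an integer. Put $e(1,c)=2$, and for $n\ge 2$ define $e(n,c)$ by the table
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
n \bmod 4 & 0 & 1 & 2 & 3\\ \hline
c \text{ even} & n & n+1 & n+1 & n\\
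c \text{ odd} & n & n & n+1 & n+1
\end{array}
\end{equation}
Thus $e(n,0)=\varphi(2n)$. Our main result is the following one (Theorem~\ref{t:main}).

\begin{thmIntr}
Let $\xi\in K_0(\Proj^{2n-1}_\Z)$ be of odd degree. Over any non-empty base scheme, $\eta^s$ annihilates the Thom spectrum $\Th_{\Proj^{2n-1}}(\xi)$ if and only if $s\ge e(n,c_2(\xi))$.
\end{thmIntr}

This gives the exact exponent in each of the four cases of \cite[Theorem~4.6]{An16}, see Theorem~\ref{t:four}. For a non-trivial $\Proj^{2n}$-bundle over a smooth variety of dimension $d$ we show that $\eta^{\varphi(d+2n-1)+1}$ suffices. Here we do not find the best constant, but examples over $\mathbb{R}$ come within $2$ of our bound for all $n$ and $d$. In particular, no bound independent of $d$ exists. Finally, the method applies to arbitrary smooth varieties. Put
\[
t(m)=1+\#\{\,1\le j\le m \mid j\equiv 1,2,3,7 \pmod 8\,\}.
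\]

\begin{thmIntr}
Let $\zeta$ be a virtual vector bundle over a smooth variety $Y$ over a field, and let $m=\dim Y+\rank\zeta\ge 0$. If a stable cohomotopy class $\Th_Y(\zeta)\to\SSp$ is annihilated by some power of $\eta$, then it is annihilated by $\eta^{t(m)}$. This bound is attained for every $m$ and over every field.
\end{thmIntr}

The model for the first two theorems is H.~Toda's result that the stable order of $\mathbb{RP}^{2n}$ is $2^{\varphi(2n)}$ \cite[Corollary~3 to Theorem~4.3]{To63}. Real realization takes $\eta$ to $\pm 2$, so over subfields of $\mathbb{R}$ it gives the lower bound for $\Proj^{2n}$. It gives neither upper bounds nor information over other fields. The growth of the exponent is invisible in complex realization, where $\eta^4=0$, and in Milnor--Witt motives, where the reduced motive of $\Proj^{2n}$ splits into cones of $\eta$ \cite{Ya20}. The closest motivic results are the linear ranges in which $\eta$ acts invertibly, due to M.~Andrews and H.~Miller \cite{AM17}, B.~Guillou and D.~Isaksen \cite{GI15}, and K.~Ormsby, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r \cite[Theorem~5.5]{ORO18}. These do not determine the exponents. The jumps of $t(m)$ occur in the stems of the root invariants of $2^i$ \cite{MR93}, and the example showing that $t(m)$ is attained is a close relative of J.~D.~Quigley's computation for $\eta^i$ over $\mathbb{C}$ \cite{Qu19}.

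The idea behind the proofs is that $\eta$ plays for Steenrod operations on mod $2$ Chow groups the role that $2$ plays in topology. It goes back to \cite{Is19} and \cite{And18}, and its formulation through comodules is developed in \cite{BKWX22}. We realize a minimal resolution of the Chow groups over the Steenrod algebra by sums of Brown--Peterson spectra. The upper bounds then come from J.~F.~Adams' vanishing theorem \cite{Ad66}, and the lower bounds from the $h_0$-towers which compute the connective real $K$-theory of stunted projective spaces.

Section~2 collects the facts from motivic homotopy theory that we need, and Section~3 contains the homological algebra. The resolution is constructed in Section~4. In Section~5 we prove the main theorem. The last two sections deal with projective bundles and with general smooth varieties.

\section{Preliminaries on connectivity and algebraic cobordism}

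In this section we fix the notation and recall two vanishing results. Base schemes are Noetherian of finite dimension. We write $[E,F]$ for morphisms in the motivic stable homotopy category $\SH(S)$, $\SSp$ for the sphere spectrum, $T^iE=\Sigma^{2i,i}E$, and $E_{(2)}$ for the localization at $2$. The cone of $\eta\colon\Sigma^{1,1}\SSp\to\SSp$ is $C\eta\cong T^{-1}\Sigma_T^\infty(\Proj^2,\pt)$. For a smooth $S$-scheme $Y$ and $\zeta\in K_0(Y)$ of constant rank, $\Th_Y(\zeta)\in\SH(S)$ is the Thom spectrum. Up to a shift, its cohomology is the cohomology of $Y$ twisted by $\zeta$ in the sense of \cite{An16}. Recall that $K_0(\Proj^r_\Z)=K_0(\Proj^r_k)$ for a field $k$, and that this group is generated by line bundles.

\begin{definition}
The \emph{exponent} $\ex(E)$ of $E\in\SH(S)$ is the least $s\ge0$ such that $\eta^s\wedge\id_E=0$, or $\infty$ if there is no such $s$.
\end{definition}

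The exponent does not increase under base change or under smashing with a spectrum. It is subadditive in exact triangles, and $\ex(C\eta)\le 2$.

\begin{lemma}\label{l:two}
Let $X$ be compact and let $\alpha\in[X,E]$ be annihilated by a power of $\eta$. If $s\ge1$ and $\eta^s\alpha$ vanishes in $E_{(2)}$, then $\eta^s\alpha=0$.
\end{lemma}
\begin{proof}
By assumption $\eta^s\alpha$ has odd order. The relation $(2+\eta[-1])\eta=0$, valid over any base \cite[Theorem~3.4]{Ho24}, shows that $2^j\eta$ is a multiple of $\eta^{j+1}$. Hence $\eta^s\alpha$ is also annihilated by a power of $2$.
\end{proof}

\begin{lemma}\label{l:finite}
A compact spectrum has finite exponent if its restrictions to all residue fields do. If $\xi\in K_0(\Proj^{2n-1}_\Z)$ has odd degree, then $\Th_{\Proj^{2n-1}}(\xi)$ has finite exponent over any base.
\end{lemma}
\begin{proof}
A compact $E$ has finite exponent if and only if $E[\eta^{-1}]=0$, and this can be checked on residue fields \cite[Proposition~B.3]{BHoy21}. For $E=\Th_{\Proj^{2n-1}}(\xi)$ over a field we have $A^{*,*}_\eta(E)=0$ for every commutative ring spectrum $A$ \cite[Theorems~4.6 and~5.5]{An16}. Apply this to the trivial square-zero extension $A=\SSp\oplus E$ and to the class of $\id_E$.
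\end{proof}

Let $B$ be either $\Spec\Z$ or the spectrum of a field. A spectrum over $B$ is \emph{$c$-connective} if it is built by colimits and extensions from the spectra $\Sigma^{p,q}\Sigma^\infty_TY_+$ with $Y$ smooth and $p-q\ge c$. We use the stable connectivity theorem (see \cite[Corollary~2.4]{Ho15} over a field and \cite{Dr22} over $\Z$) in the following form. For every $X=\Th_Y(\zeta)$ there is a constant $C$ such that
\begin{equation}\label{eq:conn}
[\Sigma^{p,q}X,E]=0\quad\text{whenever $E$ is $c$-connective and $c>p-q+C$.}
\end{equation}
The spectrum $\MGL$ is $0$-connective, and its unit extends to a map $C\eta\to\MGL$ which is an isomorphism after the truncation $\tau_{\le0}$ \cite[Theorem~3.8]{Ho15}. In particular, $\eta$ annihilates $\MGL$.

\begin{definition}
A \emph{test spectrum of dimension $m$} is a spectrum $\Th_Y(\zeta)\in\SH(B)$ with $\dim_BY+\rank\zeta=m$. For $B=\Spec\Z$ we require in addition that $Y$ is a projective space.
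\end{definition}

\begin{lemma}\label{l:mgl}
The Lazard ring $L$ maps isomorphically onto $\MGL_{2*,*}(B)$. For a test spectrum $X$ of dimension $m$ one has $\MGL^{p,q}(X)=0$ if $p>2q$ or $p>q+m$.
\end{lemma}
\begin{proof}
The Hopkins--Morel isomorphism identifies the quotient of $\MGL$ by polynomial generators of $L$ with the motivic cohomology spectrum $H\Z$ of \cite{Sp18}. It is proved in \cite{Ho15} over fields after inverting the exponential characteristic, and in \cite{BHop26} integrally over any scheme. As in \cite{Sp10}, it gives a decreasing filtration of $\MGL$ whose $i$th term is $i$-connective and whose $i$th quotient is $T^iH\Z\otimes L_i$. By \eqref{eq:conn} the associated spectral sequence converges. So it is enough to know that $H^{p,q}(X)=0$ in the stated range, that $H^{0,0}(B)=\Z$, and that $H^{p,q}(B)=0$ if $q<0$ or $p>q$.

Over a field this is standard. Over $\Z$ the vanishing for $p>q$ follows from the localization sequence and the surjectivity of the residue maps $K^M_q(\mathbb{Q})\to\bigoplus_\ell K^M_{q-1}(\F_\ell)$. The claim for $X$ follows by the Thom isomorphism and the projective bundle theorem.
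\end{proof}

\begin{remark}
Only the $2$-localization of this lemma is used below. Hence our results over fields of characteristic different from $2$ do not depend on \cite{BHop26}.
\end{remark}

\section{Ext groups of stunted projective modules}

In this section we obtain the table \eqref{eq:table} in algebra. Let $\St$ be the classical mod $2$ Steenrod algebra and $\St(1)$ the subalgebra generated by $Sq^1$ and $Sq^2$. All modules are graded, bounded below and of finite type. We abbreviate $\Ext^{s,t}(N,\F_2)$ to $\Ext^{s,t}(N)$ and call $t-s$ the \emph{stem}. The class $h_0\in\Ext^{1,1}_\St(\F_2)$ acts on all $\Ext$ groups through the tensor product. The least $s$ with $h_0^sz=0$ is denoted by $\ord(z)$.

We use the following classical facts, see \cite[Chapter~3]{Ra86}.
\begin{enumerate}
\item[(E1)] The zero stem of $\Ext_\St(\F_2)$ is $\F_2[h_0]$, and every positive stem is finite.
\item[(E2)] $\Ext^{3,t}_\St(\F_2)=0$ for $t=4,5,7,8$, and $\Ext^{3,6}_\St(\F_2)$ is spanned by $h_1^3=h_0^2h_2$.
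\item[(E3)] For $j\ge0$ the stem $4j$ of $\Ext_{\St(1)}(\F_2)$ is a free $\F_2[h_0]$-module on one generator, which has $s=\varphi(4j)$.
\end{enumerate}

\begin{definition}
An $\St$-module $N$ is \emph{acyclic} if $\ker Sq^1=\operatorname{im}Sq^1$ on $N$. Let $\Omega N$ be the kernel of a minimal free cover of $N$. We denote by $b_s(N)$ the least stem in which $\Ext^{s}_\St(N)$ is non-zero, or $\infty$ if there is none. Thus $\Omega^sN$ starts in degree $s+b_s(N)$, and $b_s(N)$ is non-decreasing in $s$.
\end{definition}

Put $(u_0,u_1,u_2,u_3)=(0,1,2,4)$ and $u_{s+4}=u_s+8$. Adams' vanishing theorem \cite[Theorem~2.1]{Ad66} states that $b_s(N)\ge b_0(N)+u_s$ for acyclic $N$. The modules $\Omega^jN$ are acyclic as well, so
\begin{equation}\label{eq:adams}
b_{j+s}(N)\ge b_j(N)+u_s .
\end{equation}

\begin{definition}
For integers $a\le b$, or for $b=\infty$, let $P_a^b$ be the module with basis $x^i$, $a\le i\le b$, where $\deg x^i=i$ and $Sq^jx^i=\binom ijx^{i+j}$. Let $a\in\{1,3\}$. An acyclic module $N$ is \emph{of type $a$} if its quotient by the submodule $N^{\ge4}$ is isomorphic to $\Sigma^{-a}P_a^{a+3}$.
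\end{definition}

\begin{lemma}\label{l:types}
If $N$ is of type $3$, then $b_1(N)\ge2$. If $N$ is of type $1$, then $b_3(N)\ge6$.
\end{lemma}
\begin{proof}
For type $3$ the bottom class defines a map $\St\to N$ which is bijective in degrees $\le2$. Hence $\Omega N$ starts in degree at least $3$.

For type $1$, in view of \eqref{eq:adams}, we have to show that $\Ext_\St^{3,t}(N)=0$ for $t=7,8$. The module $N$ has a filtration with quotients $\F_2$, $N'$ and $N^{\ge4}$. Here $N'$ has a basis $y_1,y_2,y_3$ with $\deg y_i=i$, $Sq^1y_1=0$ and $Sq^2y_1=Sq^1y_2=y_3$. The required vanishing holds for $\F_2$ by (E2) and for the acyclic module $N^{\ge4}$ by \eqref{eq:adams}. For $N'$ we have an exact sequence
\begin{multline*}
\Ext_\St^{2,t-3}(\F_2)\xrightarrow{(h_1,h_0)}\Ext_\St^{3,t-1}(\F_2)\oplus\Ext_\St^{3,t-2}(\F_2)\to\\
\to\Ext_\St^{3,t}(N')\to\Ext_\St^{3,t-3}(\F_2).
\end{multline*}
By (E2) the last group vanishes, and the second one is spanned by the image of $h_1^2$ for $t=7$ and by the image of $h_0h_2$ for $t=8$.
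\end{proof}

The next lemma is well known. The filtration in its proof is of the kind used in \cite{LDMA80}.

\begin{lemma}\label{l:towers}
Let $a=\pm1$ and $4j-1\ge a$. The functional dual to $x^{4j-1}$ defines a class $\beta_j\in\Ext^0_{\St(1)}(P_a^\infty)$. One has $\ord(\beta_j)\ge\varphi(4j)$ for $a=1$ and $\ord(\beta_j)\ge\varphi(4j)+1$ for $a=-1$.
\end{lemma}
\begin{proof}
Put $R=P_{-1}^\infty/\F_2x^0$ and let $R_j$ be the $\St(1)$-submodule generated by $x^{-1},x^3,\dots,x^{4j-1}$. The quotient $R_j/R_{j-1}$ has the basis $x^{4j-1},x^{4j+1},x^{4j+2},x^{4j+4}$ and is isomorphic to $\Sigma^{4j-1}\St(1)/\St(1)Sq^1$. Hence $\Ext_{\St(1)}(R)$ is the free $\F_2[h_0]$-module on the functionals dual to $x^{4j-1}$, $j\ge0$. These restrict to the classes $\beta_j$. Consider the exact sequences
\[
0\to P_1^\infty\to R\to\Sigma^{-1}\F_2\to0,\qquad 0\to\F_2\to P_{-1}^\infty\to R\to0 .
\]
In the stem $4j-1$, the kernel of $\Ext^s_{\St(1)}(R)\to\Ext^s_{\St(1)}(P_a^\infty)$ is a quotient of the stem $4j$ of $\Ext^{s}_{\St(1)}(\F_2)$ for $a=1$, and of $\Ext^{s-1}_{\St(1)}(\F_2)$ for $a=-1$. Now apply (E3).
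\end{proof}

\begin{theorem}\label{t:alg}
Let $a$ be odd, $N=\Sigma^{-a}P_a^{a+2n-1}$ and $e=e(n,\binom a2)$. Then $b_e(N)\ge2n$, and $h_0^{e-1}\id_N\ne0$ in $\Ext_\St(N,N)$.
\end{theorem}
\begin{proof}
The module $N$ is acyclic. For $n=1$ it does not depend on $a$, and we take $a=1$. For $n\ge2$ it is of type $1$ if $\binom a2$ is even, and of type $3$ otherwise.

By \eqref{eq:adams} we always have $b_{n+1}(N)\ge u_{n+1}\ge2n$. There are three cases with $e=n$. If $n=4q$, then $b_n(N)\ge8q$. If $n=4q+1$ and $N$ is of type $3$, then $b_n(N)\ge b_1(N)+8q$. If $n=4q+3$ and $N$ is of type $1$, then $b_n(N)\ge b_3(N)+8q$. By Lemma~\ref{l:types} we get $b_n(N)\ge2n$ in each case.

For the second claim it suffices to find $z\in\Ext_{\St(1)}(N)$ with $\ord(z)\ge e$. As an $\St(1)$-module, $N$ depends only on $a$ modulo $4$, so let $a=\pm1$ and $b=a+2n-1$. We use the exact sequence
\[
\Ext_{\St(1)}(P_a^b)\to\Ext_{\St(1)}(P_a^\infty)\to\Ext_{\St(1)}(P_{b+1}^\infty).
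\]
If $4j\le b$, then $\beta_j$ lifts to the first group. If $4j=b+2$, then $h_0\beta_j$ lifts, since $Sq^1x^{b+1}\ne0$. Take for $z$ a lift of the class listed below. The last column is given by Lemma~\ref{l:towers}.
\[
\begin{array}{r|l|c|c|l}
a & n & 4j & \text{class} & \text{lower bound for }\ord(z)\\ \hline
1 & \text{even} & 2n & \beta_j & \varphi(2n)\\
1 & 1\bmod 4 & 2n+2 & h_0\beta_j & \varphi(2n+2)-1\\
1 & 3\bmod 4 & 2n-2 & \beta_j & \varphi(2n-2)\\
-1 & \text{even} & 2n & h_0\beta_j & \varphi(2n)\\
-1 & \text{odd} & 2n-2 & \beta_j & \varphi(2n-2)+1
\end{array}
\]
Since $\varphi(8q)=4q$ and $\varphi(8q+4)=4q+3$, each of these bounds equals $e$.
\end{proof}

\section{Resolutions by Brown--Peterson spectra}

In this section we relate powers of $\eta$ to powers of $h_0$. We work over $B$, that is, over $\Z$ or over a field.

\begin{definition}
A $2$-local spectrum $E$ is \emph{pure} if it is $c$-connective for some $c$ and the $\MGL$-module $\MGL\wedge E$ is isomorphic to $\bigoplus_\alpha T^{i_\alpha}\MGL_{(2)}$, with only finitely many $i_\alpha$ below any given bound. For pure $E$ we denote by $\Ch^*(E)$ the graded dual of $\F_2\otimes_L\MGL_{2*,*}(E)$.
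\end{definition}

By Lemma~\ref{l:mgl} and \cite[\S6]{NSO09}, the free $L_{(2)}$-module $\MGL_{2*,*}(E)$ is a comodule over the Hopf algebroid of formal group laws and strict isomorphisms. Strict automorphisms of the additive law over $\F_2$-algebras are represented by the dual of $\St$. Therefore $\Ch^*(E)$ is an $\St$-module, with $Sq^i$ of degree $i$, and $\Ch^*$ takes smash products to tensor products. We need two examples.

\begin{enumerate}
\item The spectrum $\Th_{\Proj^r}(\xi)_{(2)}$ is pure by the Thom isomorphism and the projective bundle theorem. The coaction on Chern and Thom classes of line bundles is given by the universal strict isomorphism, as in topology. Thus $Sq(x)=x+x^2$ for the hyperplane class, and $Sq(u)=c(\xi)u$ for the Thom class. Modulo $2$ we have $c(\xi)=(1+x)^a$ for some integer $a$, so
\begin{equation}\label{eq:thom}
\Ch^*(\Th_{\Proj^r}(\xi)_{(2)})\cong\Sigma^{\rank\xi-a}P_a^{a+r}.
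\end{equation}
In particular, the triangle $\SSp\to C\eta\to T\SSp$ gives the extension $h_0$.

\item The Quillen idempotent splits a summand $\BP$ off the pure spectrum $\MGL_{(2)}$ \cite{Ve01}. It is given by the same power series as in topology. Hence $\BP$ is pure, $\Ch^*(\BP)\cong\St$, and the projection $\MGL_{(2)}\to\BP$ is an isomorphism on $\Ch^0$.
\end{enumerate}

\begin{lemma}\label{l:pure}
Let $E$ and $F$ be pure spectra.
\begin{enumerate}
\item If $f\colon E\to F$ is surjective on $\Ch^*$, then its cone $C$ is pure and $\Ch^*(C)=\ker f^*$.
\item There is a map $E\to J=\bigoplus_\alpha T^{i_\alpha}\BP$ inducing a minimal free cover of $\Ch^*(E)$.
\item If $E$ has finite exponent and $\Ch^i(E)=0$ for $i<c$, then $E$ is $c$-connective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the graded Nakayama lemma, $f$ takes a basis of $\MGL_{2*,*}(E)$ to a part of a basis of $\MGL_{2*,*}(F)$. So $\MGL\wedge f$ is a split monomorphism with free cokernel.

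(2) A class in $\Ch^i(E)$ lifts to a map of modules $\MGL\wedge E\to T^i\MGL_{(2)}$, since the source is free. The corresponding map $E\to T^i\MGL_{(2)}\to T^i\BP$ pulls the generator back to the given class. Do this for a minimal set of generators of $\Ch^*(E)$. The product of the resulting spectra $T^{i_\alpha}\BP$ agrees with their sum by \eqref{eq:conn}.

(3) Suppose that $E$ is $b$-connective with $b<c$. Since $\MGL\wedge E$ is $c$-connective, we have
\[
\tau_{\le b}(C\eta\wedge E)\cong\tau_{\le b}(\MGL\wedge E)=0 .
\]
So $C\eta\wedge E$ is $(b+1)$-connective. The cone of $\eta^l\wedge\id_E$ is an iterated extension of the spectra $\Sigma^{i,i}C\eta\wedge E$, and hence is $(b+1)$-connective too. For large $l$ it contains $E$ as a summand. The claim follows by induction on $b$.
\end{proof}

\begin{definition}
Let $M$ be pure. By Lemma~\ref{l:pure} there are exact triangles of pure spectra
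\[
M_j\to J_j\to M_{j+1}\xrightarrow{\partial}\Sigma M_j,\qquad M_0=M,
\]
in which $\Ch^*(M_j)=\Omega^j\Ch^*(M)$ and $J_j$ is a sum of spectra $T^i\BP$ with $i\ge j+b_j(\Ch^*(M))$. We call them a \emph{minimal resolution} of $M$.
\end{definition}

Note that $\eta$ annihilates $J_j$. Let $X$ be a test spectrum of dimension $m$. Since $[T^sX,\Sigma^{s-j}T^i\MGL]=\MGL^{2i-s-j,i-s}(X)$, Lemma~\ref{l:mgl} gives
\begin{equation}\label{eq:layers}
\begin{aligned}
{}[T^sX,\Sigma^{l}J_j]&=0\quad\text{if } l>0,\\
[T^sX,\Sigma^{s-j}J_j]&=0\quad\text{if } b_j(\Ch^*(M))>m.
\end{aligned}
\end{equation}

\begin{theorem}\label{t:vanish}
Let $M$ be a pure spectrum of finite exponent with $\Ch^*(M)$ acyclic, and let $X$ be a test spectrum of dimension $m$. If $s\ge0$ and $b_s(\Ch^*(M))>m$, then $[\Sigma^{s,s}X,M]=0$.
\end{theorem}
\begin{proof}
Put $b_j=b_j(\Ch^*(M))$ and $G_j=[T^sX,\Sigma^{s-j}M_j]$. We have to show that $G_0=0$. In the exact sequence
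\[
G_{j+1}\to G_j\to[T^sX,\Sigma^{s-j}J_j]
\]
the last group vanishes for every $j$: use the first line of \eqref{eq:layers} for $j<s$ and the second one for $j\ge s$. Hence $G_0$ is a quotient of each $G_j$. All the spectra $M_j$ have finite exponent, so $\Sigma^{s-j}M_j$ is $(s+b_j)$-connective by Lemma~\ref{l:pure}(3). The numbers $b_j$ tend to infinity by \eqref{eq:adams}. Therefore $G_j=0$ for large $j$ by \eqref{eq:conn}.
\end{proof}

\begin{theorem}\label{t:detect}
Let $X=\Th_{\Proj^r}(\xi)_{(2)}$, let $M$ be pure and let $f\colon X\to M$ be a morphism.
\begin{enumerate}
\item There are maps $f_s\colon T^sX\to M_s$, $s\ge0$, such that $\partial^sf_s$ equals $\Sigma^s(\eta^sf)$ up to an isomorphism of the source, and $f_s^*$ represents
\[
h_0^sf^*\in\Ext^{s,s}_\St(\Ch^*(M),\Ch^*(X)).
\]
\item If $\eta^sf=0$, then $h_0^sf^*=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $f_0=f$ and suppose that $f_j$ is constructed. Since $\eta$ annihilates $J_j$, the composition $T^jX\to M_j\to J_j$ extends to $C\eta\wedge T^jX$. Complete this to a morphism of triangles
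\[
\begin{array}{ccccccc}
T^jX&\to&C\eta\wedge T^jX&\to&T^{j+1}X&\xrightarrow{\pm\eta}&\Sigma T^jX\\
\downarrow{\scriptstyle f_j}&&\downarrow&&\downarrow{\scriptstyle f_{j+1}}&&\downarrow{\scriptstyle \Sigma f_j}\\
M_j&\to&J_j&\to&M_{j+1}&\xrightarrow{\ \partial\ }&\Sigma M_j .
\end{array}
\]
The right squares give the formula for $\partial^sf_s$. Applying $\Ch^*$ and splicing the rows, we get a chain map from the minimal resolution of $\Ch^*(M)$ to the Yoneda extension $h_0^s\id_{\Ch^*(X)}$. It lifts $f^*$, so its last component $f_s^*$ represents $h_0^sf^*$.

(2) We may assume that $s\ge1$. By the first line of \eqref{eq:layers} the maps
\[
\partial\colon[T^sX,\Sigma^{s-j-1}M_{j+1}]\to[T^sX,\Sigma^{s-j}M_j]
\]
are injective for $j\le s-2$. Hence $\partial^sf_s=0$ implies $\partial f_s=0$. Then $f_s$ factors through $J_{s-1}$, so the cocycle $f_s^*$ is a coboundary.
\end{proof}

\section{Exponents of twisted projective spaces}

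Now we can prove the main theorem and derive its cohomological form. In this section $S$ is an arbitrary non-empty base scheme.

\begin{theorem}\label{t:main}
Let $n\ge1$ and let $\xi\in K_0(\Proj^{2n-1}_\Z)$ be of odd degree. Then in $\SH(S)$ one has
\[
\ex(\Th_{\Proj^{2n-1}}(\xi))=e(n,c_2(\xi)).
\]
\end{theorem}
\begin{proof}
We may assume that $\rank\xi=0$. Put $X=\Th_{\Proj^{2n-1}}(\xi)$ and $e=e(n,c_2(\xi))$. By base change it suffices to prove $\ex(X)\le e$ over $\Z$ and $\ex(X)\ge e$ over a field. In both cases \eqref{eq:thom} gives $\Ch^*(X_{(2)})\cong\Sigma^{-a}P_a^{a+2n-1}$. Here $a$ is odd, and $\binom a2\equiv c_2(\xi)\pmod 2$ if $n\ge2$.

The spectrum $X$ is a test spectrum of dimension $2n-1$, and it has finite exponent by Lemma~\ref{l:finite}. Theorems~\ref{t:alg} and~\ref{t:vanish} give $[\Sigma^{e,e}X,X_{(2)}]=0$. Hence $\eta^e\wedge\id_X=0$ by Lemma~\ref{l:two}.

On the other hand, $h_0^{e-1}\id\ne0$ by Theorem~\ref{t:alg}. Applying Theorem~\ref{t:detect}(2) to the identity of $X_{(2)}$ we obtain $\eta^{e-1}\wedge\id_X\ne0$.
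\end{proof}

The cases in the next theorem are labelled as in \cite[Theorem~4.6]{An16}.

\begin{theorem}\label{t:four}
Let $r\ge1$ and $n=\lceil r/2\rceil$, and let $\xi\in K_0(\Proj^r_\Z)$ be of rank $0$. In each of the following cases the cone of the indicated morphism in $\SH(S)$ has exponent $e(n,c_2(\xi))$.
\begin{itemize}
\item[Ia)] $\deg\xi$ is odd and $r$ is odd: the morphism $0\to\Th_{\Proj^r}(\xi)$.
\item[Ib)] $\deg\xi$ is even and $r$ is odd: the morphism
\[
\SSp\oplus\Sigma^{4n-1,2n}\SSp\cong\Th_{\A^{2n}-0}(H^*\xi)\to\Th_{\Proj^r}(\xi)
\]
induced by the projection $H\colon\A^{2n}-0\to\Proj^r$.
\item[IIa)] $\deg\xi$ is odd and $r$ is even: the Gysin morphism $\Th_{\Proj^r}(\xi)\to T^r\SSp$ of a coordinate point.
\item[IIb)] $\deg\xi$ is even and $r$ is even: the inclusion $\SSp\to\Th_{\Proj^r}(\xi)$ of a coordinate point.
\end{itemize}
\end{theorem}
\begin{proof}
Case Ia) is Theorem~\ref{t:main}. The scheme $\A^{2n}-0$ is the complement of the zero section of $\struct(-1)$. So in case Ib) we have $H^*\xi=0$, and the cone is $\Th_{\Proj^{2n-1}}(\xi+\struct(-1))$. The complement of a point in $\Proj^{2n}$ is a line bundle over $\Proj^{2n-1}$, and the complement of a hyperplane is $\A^{2n}$. By homotopy purity the cone is $\Sigma\Th_{\Proj^{2n-1}}(\xi)$ in case IIa) and $\Th_{\Proj^{2n-1}}(\xi+\struct(1))$ in case IIb). All these twists have odd degree. For $n\ge2$ and $\deg\xi$ even, the number $c_2(\xi+\struct(\pm1))=c_2(\xi)\pm\deg\xi$ has the parity of $c_2(\xi)$. The claim follows from Theorem~\ref{t:main}.
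\end{proof}

\begin{corollary}
Let $f$ be one of the morphisms from Theorem~\ref{t:four}, let $A$ be any spectrum, and let $V$ be a virtual vector bundle over a smooth $S$-scheme $X$. Then $\eta^{e(n,c_2(\xi))}$ annihilates the kernel and the cokernel of $A^{*,*}(\Th_X(V)\wedge f)$. Moreover, $\varphi(2n)$ is the least $s$ such that $\eta^s$ annihilates the cokernel of $A^{*,*}(X)\to A^{*,*}(\Proj^{2n}_X)$ for all $X$ and all commutative ring spectra $A$.
\end{corollary}
\begin{proof}
Let $C$ be the cone of $f$. The kernel and the cokernel are subquotients of $A^{*,*}(\Th_X(V)\wedge C)$, which gives the first claim. In case IIb) with $\xi=0$ we have $C=\Sigma^\infty_T(\Proj^{2n},\pt)$ and $\ex(C)=e(n,0)=\varphi(2n)$. The map $A^{*,*}(X)\to A^{*,*}(\Proj^{2n}_X)$ is split injective with cokernel $A^{*,*}(X_+\wedge C)$. For $X=S$ and the square-zero extension $A=\SSp\oplus C$ this group contains $\id_C$.
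\end{proof}

\section{Exponents of projective bundles}

In this section we allow non-trivial bundles, with arbitrary twists of odd degree when the fibres have odd dimension. The exponent then depends on the dimension of the base.

\begin{theorem}
Let $E$ be a vector bundle over a smooth variety $X$ of dimension $d$ over a field $k$, and let $n\ge1$. Let $M\in\SH(X)$ be one of the following spectra:
\begin{enumerate}
\item the fibre of $\Sigma^\infty_T\Proj(E)_+\to\SSp$, where $\rank E=2n+1$;
\item $\Th_{\Proj(E)}(\xi)$, where $\rank E=2n$ and $\xi\in K_0(\Proj(E))$ has odd degree on the fibres.
\end{enumerate}
Then
\[
\ex(M)\le\varphi(d+2n-1)+1\le n+\lfloor d/2\rfloor+2 .
\]
For $k=\mathbb{R}$ and all $n,d$ there are examples of both kinds with $\ex(M)\ge n+\lfloor d/2\rfloor$.
\end{theorem}
\begin{proof}
The spectrum $M$ is dualizable. Its restriction to a point $x\in X$ is a Thom spectrum of odd degree over $\Proj^{2n-1}_{k(x)}$. Hence $M$ has finite exponent by Lemma~\ref{l:finite}. Put $N=M^\vee\wedge M$ and $s=\varphi(d+2n-1)+1$, so that $u_s>d+2n-1$. By Lemma~\ref{l:two} it suffices to show that the group $[\Sigma^{s,s}\SSp,N]$, formed in $\SH(X)$, vanishes after localization at $2$.

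Filter this group by codimension of supports. Let $x$ be a point of codimension $c\le d$ and let $i\colon\Spec k(x)\to\Spec\struct_{X,x}$ be the embedding. Purity for regular schemes over a field \cite[Theorem~C.1]{DFJK21} gives $i^!\SSp\cong T^{-c}\SSp$. Since $N$ is dualizable, $i^!N\cong T^{-c}N_x$, where $N_x=i^*N$. Thus the quotients of the filtration are subquotients of sums of the groups $[\Sigma^{s,s}T^c\SSp,N_x]$, formed in $\SH(k(x))$. The spectrum $(N_x)_{(2)}$ is pure of finite exponent. Its $\Ch^*$ is a tensor product with an acyclic factor, so it is acyclic, and it starts in degree $1-2n$. By \eqref{eq:adams} it has $b_s\ge1-2n+u_s>d$. Theorem~\ref{t:vanish} now gives the first inequality. The second one holds because $\varphi(m)\le\lceil m/2\rceil+1$.

For the examples put $j=\lfloor d/2\rfloor$. Let $X$ be the Weil restriction of $\Proj^j_{\mathbb{C}}$ to $\mathbb{R}$, multiplied by $\A^1$ if $d$ is odd. Let $U$ be the rank $2$ bundle obtained by Weil restriction from $\struct(1)$. Take $E=U\oplus\struct^{2n-2}$ and $\xi=\struct(1)$ in (2). The bundle $E\oplus\struct$ gives the same $M$ in (1).

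Suppose that $\eta^l$ annihilates $M$. Then it annihilates $\Th_{\Proj(E)}(\struct(1))$ regarded over $\mathbb{R}$. Hence $2^l$ annihilates the stable identity of the space of real points
\[
Z\simeq(S(W\otimes\sigma)_+\wedge S^\sigma)/C_2 .
\]
Here $\sigma$ is the sign representation, $W=\mathcal{L}\oplus\mathbb{C}^{n-1}$ with $\mathcal{L}$ the Hopf bundle over $\mathbb{CP}^j$, and $S(-)$ denotes the sphere bundle. We have
\[
\widetilde K^0_{C_2}(\mathbb{CP}^j_+\wedge S^\sigma)=K^0(\mathbb{CP}^j)\cdot(1-\sigma),
\]
and $\sigma$ acts on this group by $-1$. So the Euler class of $W\otimes\sigma$ acts by $2^{n-1}(1+\mathcal{L})$. By the Gysin sequence $\widetilde K^0(Z)$ contains the group $\Z[y]/(y^{j+1},2^{n-1}(2+y))$, where $y=\mathcal{L}-1$. The expansion of $(2+y)^{-1}$ shows that $1$ has order $2^{n+j}$ in this group. Therefore $l\ge n+j$.
\end{proof}

\section{Torsion in twisted stable cohomotopy}

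In this section we work over an arbitrary field and bound the $\eta$-power torsion for all smooth varieties. The sphere spectrum has infinite exponent, so Theorem~\ref{t:vanish} does not apply to it. We compare it with a remote term of its own minimal resolution.

\begin{lemma}\label{l:K}
For every $D\ge5$ there is an exact triangle of pure spectra $\SSp_{(2)}\xrightarrow{u}K\to Q$ such that:
\begin{enumerate}
\item $Q$ has finite exponent and $\Sigma^{-2}\Ch^*(Q)$ is of type $1$;
\item $\Ch^*(K\wedge C\eta)$ is acyclic and $b_1(\Ch^*(K\wedge C\eta))\ge D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a minimal resolution of $M=\SSp_{(2)}$ and apply Theorem~\ref{t:detect}(1) to $f=\id$. For large $l$ put $K=T^{-l}M_l$ and $u=T^{-l}f_l$. By (E1), for $s=l$ and $s=l+1$ the only non-zero class of $\Ext^s_\St(\F_2)$ in stems $\le D$ is $h_0^s$. Hence, in degrees $\le D$, the module $\Ch^*(K)=\Sigma^{-l}\Omega^l\F_2$ has one generator, of degree $0$, and one relation, of degree $1$. So it agrees with $\St/\St Sq^1$ in these degrees. Its $Sq^1$-homology is $\F_2$ in degree $0$, because $\Omega$ shifts this homology by one.

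Since $h_0^l\ne0$, the map $u^*$ is surjective. Therefore $Q$ is pure, and $\Ch^*(Q)=\Ch^{>0}(K)$ is acyclic. In degrees $\le5$ it has the basis $Sq^2,Sq^3,Sq^4,Sq^5$. In $\St/\St Sq^1$ we have $Sq^2Sq^2=0$ and $Sq^2Sq^3=Sq^5$, so $\Sigma^{-2}\Ch^*(Q)$ is of type $1$. The cone of $\partial^l$ is built from shifts of $J_0,\dots,J_{l-1}$, and the cone of $\partial^lf_l$ is a shift of the cone of $\eta^l$. Both have finite exponent, and so does $Q$ by the octahedral axiom.

Finally, $\Ch^*(K\wedge C\eta)=\Ch^*(K)\otimes\Sigma^{-1}P_1^2$ is acyclic. In degrees $\le D$ it agrees with $(\St/\St Sq^1)\otimes\Sigma^{-1}P_1^2\cong\St$, which gives (2).
\end{proof}

\begin{theorem}\label{t:torsion}
Let $\zeta$ be a virtual vector bundle over a smooth variety $Y$, and let $m=\dim Y+\rank\zeta\ge0$.
\begin{enumerate}
\item If $\alpha\in[\Th_Y(\zeta),\SSp]$ is annihilated by a power of $\eta$, then $\eta^{t(m)}\alpha=0$.
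\item The Euler class $\alpha\in[\Th_{\Proj^{m+1}}(-\struct(1)),\SSp]$ of $\struct(1)$ is annihilated by a power of $\eta$, and $\eta^{t(m)-1}\alpha\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $X=\Th_Y(\zeta)$ and $s=t(m)$. By Lemma~\ref{l:two} we may replace $\SSp$ by $\SSp_{(2)}$. Take the triangle from Lemma~\ref{l:K} with $D\ge m+2$. The kernel of $\eta$ on $[\Sigma^{i,i}X,K]$ is a quotient of $[\Sigma^{i,i}TX,K\wedge C\eta]$. For $i\ge1$ this group vanishes by Theorem~\ref{t:vanish}, since $TX$ is a test spectrum of dimension $m+1$. So $[\Sigma^{1,1}X,K]$ has no $\eta$-power torsion, and $u\circ\eta\alpha=0$. Consequently $\eta\alpha$ comes from $[\Sigma^{1,1}X,\Sigma^{-1}Q]=[TX,Q]$, and $\eta^s\alpha$ comes from $[\Sigma^{s-1,s-1}TX,Q]$.

By \eqref{eq:adams} and Lemma~\ref{l:types}, the numbers $b_{i-1}(\Ch^*(Q))-1$ for $i=1,2,\dots$ are bounded below by $1,2,3,7,9,10,11,15,\dots$. By the definition of $t(m)$, the term of this sequence with $i=s$ exceeds $m$. Hence $[\Sigma^{s-1,s-1}TX,Q]=0$ by Theorem~\ref{t:vanish}.

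(2) The class $\alpha$ is the composition $\Th_{\Proj^{m+1}}(-\struct(1))\to\Sigma^\infty_T\Proj^{m+1}_+\to\SSp$ of the zero section and the projection. It factors through $\Th_{\Proj^r}(-\struct(1))$ for any odd $r\ge m+1$, so it is $\eta$-power torsion by Lemma~\ref{l:finite}. The map $\alpha^*\colon\F_2\to P_{-1}^m$ takes $1$ to $x^0$. By Theorem~\ref{t:detect}(2) it suffices to show that $\ord(\alpha^*)\ge t(m)$.

The dual of the $\St$-module $P_{-1}^m$ is $\Sigma P_{-m-1}^0$. Under this duality $\alpha^*$ becomes the functional dual to $x^{-1}$. Let $\rho_m\in\Ext^0_\St(P_{-m-1}^\infty)$ be its pull-back, so that $\ord(\alpha^*)\ge\ord(\rho_m)$.

Let $m$ be even. After restriction to $\St(1)$ and multiplication by a power of $x^4$, the class $\rho_m$ becomes a class from Lemma~\ref{l:towers}. For $m\equiv0\pmod4$ we have $a=-1$ and $4j=m$, and the order of the restriction is at least $\varphi(m)+1=t(m)$. For $m\equiv2\pmod4$ we have $a=1$ and $4j=m+2$, and the order is at least $\varphi(m+2)=t(m)$.

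Let $m$ be odd and suppose that $h_0^s\rho_m=0$. If $m\equiv5\pmod8$, then $s\ge t(m-1)=t(m)$, since $\rho_m$ restricts to $\rho_{m-1}$. In the other cases we use the exact sequence
\[
\Ext_\St(\Sigma^{-m-2}\F_2)\xrightarrow{\gamma}\Ext_\St(P_{-m-2}^\infty)\to\Ext_\St(P_{-m-1}^\infty).
\]
It gives $h_0^s\rho_{m+1}=\gamma(z)$ with $z$ in the stem $m+1$ of $\Ext_\St(\F_2)$. As $Sq^1x^{-m-2}\ne0$, the image of $\gamma$ is annihilated by $h_0$. Thus $s\ge t(m+1)-1$, which equals $t(m)$ for $m\equiv1\pmod8$. If $m\equiv3\pmod4$, then $z$ is $h_0$-power torsion by (E1), so it restricts to zero over $\St(1)$ by (E3). The same is then true of $h_0^s\rho_{m+1}$, and the even case gives $s\ge t(m+1)=t(m)$.
\end{proof}

\begin{corollary}
Let $Y$ be a smooth variety of dimension $m$ and $Z$ a smooth projective variety, with virtual vector bundles $\xi$ and $\zeta$ of rank $0$. Then $\eta^{t(m)}$ annihilates the $\eta$-power torsion in $[\Th_Y(\xi),\Th_Z(\zeta)]$. In particular, if $\Th_Z(\zeta)[\eta^{-1}]=0$, then $\ex(\Th_Z(\zeta))\le t(\dim Z)$.
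\end{corollary}
\begin{proof}
By Atiyah duality \cite{Ri05} the group in question is $[\Th_{Y\times Z}(\xi-\zeta-T_Z),\SSp]$. Apply Theorem~\ref{t:torsion}(1).
\end{proof}

\end{document}
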